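\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\newcommand\sM{\mathsf{M}}
\newcommand\sX{\mathsf{X}}
\newcommand\ee{\mathbf{e}}
\newcommand\scA{\mathscr{A}}
\newcommand\scB{\mathscr{B}}
\newcommand\scF{\mathscr{F}}
\newcommand\scH{\mathscr{H}}
\newcommand\scS{\mathscr{S}}
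\newcommand\scT{\mathscr{T}}
\newcommand\DB{\mathrm{DB}}
\newcommand\CH{\mathrm{CH}}
\newcommand\cl{\mathrm{cl}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Hom{\mathrm{Hom}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Integral DB cohomology of the universal K3 surface]{The generalized Franchetta conjecture in integral Deligne--Beilinson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved O'Grady's generalized Franchetta conjecture in Deligne--Beilinson (DB) cohomology with rational coefficients. We prove it with integral coefficients, in every genus and without inverting any prime. The main step is to show, using Jacobi forms in positive characteristic, that special cycles generate over $\ZZ$ the second cohomology of the monodromy group with values in the dual of the primitive lattice. The theorem also holds over the Hilbert scheme of K3 surfaces in $\PP^g$. There it cannot be lifted to integral Chow groups: for $g\equiv7\bmod 8$, the generic fiber has a zero-cycle of order two.
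\end{abstract}

\maketitle

\section{Introduction}

A complex projective K3 surface $S$ carries a distinguished class $c_S\in\CH_0(S)$ of degree one, found by Beauville and Voisin \cite{BV}. Products of divisors are multiples of $c_S$, and $c_2(T_S)=24c_S$. O'Grady \cite{OG} asked whether anything else can be defined over the moduli space. Fix $g\geq3$, and let $\scS_g^\circ\to\scF_g^\circ$ be the universal family of primitively polarized K3 surfaces of genus $g$ without nontrivial automorphisms. In this paper all Chow groups have integral coefficients.

\begin{conjecture}[Generalized Franchetta conjecture]\label{conj}
Every class in $\CH^2(\scS_g^\circ)$ restricts to a multiple of $c_S$ on each closed fiber $S$.
\end{conjecture}

This is known for $g\leq16$ and $g=18,20,21,22$, by \cite{PSY,FL,Lu1,Lu2,Men,Qui}. For arbitrary $g$, Beauville \cite{Bea} proved it over a hypersurface of the moduli space. Bergeron and Li \cite{BL} proved its analogue in rational Betti cohomology. Li and Zhang \cite{LZ} refined this to Deligne--Beilinson (DB) cohomology, in the sense of \cite{EV}: if $\alpha\in\CH^2(\scS_g^\circ)$ has degree zero on the fibers, then its class in $\rH^4_\DB(-,\QQ(2))$ vanishes over a dense open subset of the base.

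These two cohomological theorems concern an unspecified multiple of $\alpha$. We show that no multiple is needed. We treat at the same time the open subscheme $\scH_g$ of the Hilbert scheme of $\PP^g$ parametrizing smooth K3 surfaces embedded by the complete linear system of a primitive line bundle. It is smooth and irreducible.

\begin{theorem}\label{main}
Let $g\geq3$, and let $\pi:\scS\to B$ be the universal family over $B=\scF_g^\circ$ or $B=\scH_g$. If $\alpha\in\CH^2(\scS)$ has degree zero on the fibers, then there is a dense Zariski open subset $V\subseteq B$ such that
\[
\cl_\DB(\alpha)=0\quad\text{in}\quad\rH^4_\DB(\pi^{-1}(V),\ZZ(2)).
\]
\end{theorem}

Equivalently, the image of $\CH_0$ of the generic fiber in $\varinjlim_V\rH^4_\DB(\pi^{-1}(V),\ZZ(2))$ is infinite cyclic. The vanishing passes to Betti cohomology with integral or finite coefficients. Applying the theorem to $24\alpha-\deg(\alpha)c_2(\cT_\pi)$, for arbitrary $\alpha$, recovers the main theorem of \cite{LZ}. By a theorem of Ma \cite{Ma}, the degrees which occur over $\scF_g^\circ$ are the multiples of $2\gcd(g^2-1,12)$. So if $g$ is prime to $6$, the cyclic group above for $B=\scF_g^\circ$ is generated by $c_2(\cT_\pi)$.

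The strongest statement of this kind would be that $\CH_0$ of the generic fiber is itself cyclic (cf.\ \cite{Bea}). For one of the two families this is false in infinitely many genera.

\begin{theorem}\label{torsion}
Let $g\equiv7\bmod8$, and let $S\subset\PP^g$ be the generic fiber over $\scH_g$, with hyperplane class $L$. Then $\frac{g-1}{2}c_2(T_S)-6L^2$ has finite even order in $\CH_0(S)$.
\end{theorem}

We do not know whether such torsion exists over $\scF_g^\circ$. Conjecture \ref{conj} is insensitive to it, and we do not prove that conjecture.

Theorem \ref{main} rests on the following result. Let $M$ be the primitive lattice of a polarized K3 surface of genus $g$, and let $\Gamma$ be the monodromy group.

\begin{theorem}\label{generation}
The group $\rH^2(\Gamma,M^\vee)$ is torsion-free, and it is generated over $\ZZ$ by the special cycles $Z(a)$ defined in \eqref{Za}.
\end{theorem}

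Generation over $\QQ$ is due to Bergeron and Li \cite{BL}, building on \cite{BLMM}. The problem is thus to show that the special cycles span a saturated subgroup. Suppose that $Z(a)$ is divisible by a prime $\ell$. We restrict it to infinitely many products of modular curves, where it becomes a Hecke operator of weight $3$ divisible by $\ell$. Each of these operators produces a modular form of weight $-1$ in characteristic $\ell$. We assemble these forms into a single Jacobi form of weight $-9$ and lift it to characteristic zero. The lift gives a relation between special cycles, which allows us to divide $Z(a)$ by $\ell$. This can be viewed as a version modulo $\ell$, and with coefficients, of Bruinier's converse theorem \cite{Bru}. To pass to DB cohomology we use the norm residue theorem, in place of the computation of $\rH^3$ in \cite{LZ}.

\subsection*{Organization of the paper}
Section \ref{Sec2} collects facts on special cycles and Jacobi forms. Section \ref{Sec3} proves the torsion-freeness in Theorem \ref{generation}. The restriction to products of modular curves is carried out in Section \ref{Sec4}, and Section \ref{Sec5} completes the proof of Theorem \ref{generation}. Section \ref{Sec6}, which is independent of the others, proves Theorem \ref{torsion}. Theorem \ref{main} is proved in Section \ref{Sec7}.

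\section{Preliminary: special cycles and Jacobi forms}\label{Sec2}

This section fixes notation and states the known results that we use. We write $d=g-1$, $\ee(z)=e^{2\pi iz}$, $q=\ee(\tau)$ and $\zeta=\ee(z)$.

\subsection{Special cycles with coefficients}
Let $\Lambda$ be the K3 lattice, let $h\in\Lambda$ be primitive with $h^2=2d$, and put
\[
M=h^\perp\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle .
\]
Orthogonal projection identifies $\Lambda/\ZZ h$ with $M^\vee$. Let $\rD$ be a component of the period domain of $M$; it is contractible. The group $\Gamma=\widetilde{\mathrm O}^+(M)$ consists of the isometries of $\Lambda$ which fix $h$ and preserve $\rD$.

For $v\in M^\vee$ set $\nu(v)=-v^2/2$. We identify $M^\vee/M$ with $\ZZ/2d$ so that $\nu(v)\equiv\mu^2/4d\bmod\ZZ$ on the coset $\mu$. If $\nu(v)>0$, then $\rD_v=v^\perp$ is a divisor in $\rD$.

Cohomology with supports in a divisor vanishes in degrees $0$ and $1$. Therefore a locally finite $\Gamma$-invariant sum $\sum[\rD_v]\otimes c_v$, with coefficients in a $\Gamma$-module $C$, has a class in $\rH^2_\Gamma(\rD,C)=\rH^2(\Gamma,C)$. This class is zero outside the support of the sum.

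A \emph{polar datum} over a subring of $\QQ$ is a finitely supported function $a(m,\mu)$ with values in that ring, defined for $\mu\in\ZZ/2d$ and $m\in\mu^2/4d+\ZZ$, such that
\[
a(m,\mu)=0\ \text{ for }m\leq0,\qquad a(m,-\mu)=-a(m,\mu).
\]
In particular $a(m,0)=a(m,d)=0$. Write $a(v)=a(\nu(v),v\bmod M)$, and define
\begin{equation}\label{Za}
Z(a)=\sum_{v\in M^\vee/\pm1}a(v)\,[\rD_v]\otimes v .
\end{equation}
For $a$ over $\ZZ$, this is a class in $\rH^2(\Gamma,M^\vee)$.

\subsection{Jacobi forms}\label{jacobi}
We refer to \cite{EZ}. A \emph{series of index $m$} is a series $\sum c(n,r)q^n\zeta^r$ whose coefficients depend only on $4mn-r^2$ and on $r\bmod2m$, and vanish for $4mn-r^2\ll0$. Its \emph{polar part} consists of the terms with $4mn-r^2<0$. The polar part of a weakly holomorphic Jacobi form of odd weight and index $d$, with rational coefficients, is
\[
\Phi_a=\sum_{n,r}a\big(r^2/4d-n,\,r\big)\,q^n\zeta^r
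\]
for a unique polar datum $a$.

\begin{theorem}[\cite{BL,BLMM,FM}]\label{known}
\begin{enumerate}
\item The classes $Z(a)$ span $\rH^2(\Gamma,M_\QQ)$. Classes of algebraic divisors on $\Gamma\backslash\rD$ span $\rH^2(\Gamma,\QQ)$.
\item If $\Phi_a$ is the polar part of a weakly holomorphic Jacobi form of weight $-9$ and index $d$, then $Z(a)=0$ in $\rH^2(\Gamma,M_\QQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{BL} (see also \cite[\S2.2]{LZ}), the group $\rH^2$ with values in a representation of $\mathrm O(M_\QQ)$ is spanned by special cycles with coefficients. For $M_\QQ$ these are combinations of the sums of $[\rD_v]\otimes v$ over orbits of primitive vectors $v\in M^\vee$. By Eichler's criterion \cite[Prop.\ 3.3]{GHS}, such an orbit is determined by $\nu(v)$ and $v\bmod M$. Induction on $\nu(v)$ gives (1).

By \cite[Thm.\ 1.1]{FM}, the series $F_\mu=\sum([\rD_v]\otimes v)\,q^{\nu(v)}$, summed over the $v$ in the coset $\mu$ with $\nu(v)>0$, form a cusp form of weight $23/2$. Its multiplier is the Weil representation of $(M^\vee/M,\nu)$, which is that of the theta functions $\theta_{d,\mu}$. Write the Jacobi form as $\sum h_\mu\theta_{d,\mu}$. Then $\sum h_\mu F_\mu$ is weakly holomorphic of weight $2$ and level one. Its constant term, which is $2Z(a)$, therefore vanishes.
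\end{proof}

We also use the algebraic description of Jacobi forms. Let $\omega$ be the Hodge bundle and $o$ the zero section of the universal elliptic curve, and let
\[
\varphi=(\zeta-2+\zeta^{-1})\prod_{n\geq1}\frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4}
\]
be the weak Jacobi form of weight $-2$ and index $1$. Multiplication by $\varphi^m$ identifies sections of $\cO(2m\,o)\otimes\omega^{j+2m}$ with weakly holomorphic Jacobi forms of weight $j$ and index $m$. On the Tate curve, over any coefficient ring, it identifies $\rH^0(\cO(2m\,o))$ with the series of index $m$.

\subsection{Modular forms modulo $\ell$}\label{modl}
Fix a prime $\ell$ and put $R=\ZZ_{(\ell)}$. Adjoin to $R$ all roots of unity of order prime to $\ell$, and localize at a prime above $\ell$. This gives a discrete valuation ring $R'\subset\CC$ with uniformizer $\ell$ and residue field $k=\overline\FF_\ell$.

All levels $N\geq3$ will be prime to $\ell$. We use the modular curves $Y(N)\subset X(N)$ over $R'$ and the $q$-expansion principle \cite{DR}. Put
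\[
\sM_j=\varinjlim_N\rH^0(Y(N)_k,\omega^j).
\]
The group $\SL_2(\ZZ)$ acts on $\sM_j$, and $f|\gamma$ is the expansion of $f$ at the cusp $\gamma\infty$. We write $O(1)$ for a series without negative powers of $q$. Considering $f^{12}/\Delta^j$, we see that
\begin{equation}\label{valence}
f\in\sM_j\ \text{ and }\ \ord_q(f|\gamma)>j/12\ \text{ for all }\gamma\quad\Longrightarrow\quad f=0 .
\end{equation}
We say that $f\in\sM_j$ \emph{realizes} a family of series $(P_\gamma)_{\gamma\in\SL_2(\ZZ)}$ if $f|\gamma=P_\gamma+O(1)$ for all $\gamma$. If $j<0$, such an $f$ is unique.

Let $K$ be an even positive definite lattice, with $Q(\xi)=(\xi,\xi)/2$. Put $\sX(K)=(2K\otimes R)^2$, with $\SL_2(\ZZ)$ acting on the right. For $x=(x_1,x_2)\in\sX(K)$ and a series $\Psi=\sum c(n,\xi)q^n\ee((\xi,z))$ of index $K$, where $\xi\in K^\vee$, set
\begin{equation}\label{eval}
\Psi_x=\sum c(n,\xi)\,\ee\big((\xi+\tfrac12x_1,x_2)\big)\,q^{\,n+(\xi,x_1)+Q(x_1)} .
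\end{equation}
This is the normalized value of $\Psi$ at $z=x_1\tau+x_2$. The roots of unity in \eqref{eval} lie in $R'$. If $\Psi$ is a Jacobi form, then $\Psi_x$ is a modular form of the same weight and of level prime to $\ell$, and $\Psi_x|\gamma=\Psi_{x\gamma}$ (cf.\ \cite[Thm.\ 1.3]{EZ}). Index $m$ corresponds to $K=\langle2m\rangle$; in that case we write $\sX=(2R)^2$.

\section{First cohomology of the monodromy group}\label{Sec3}

Here we prove that $\rH^2(\Gamma,M^\vee)$ is torsion-free. Write $M=U\oplus U'\oplus E_8(-1)\oplus M_0$. Let $e,f$ and $e',f'$ be standard bases of the two hyperbolic planes, and fix a simple root $r_0$ of $E_8(-1)$. For $b\in U^\perp$, the group $\Gamma$ contains the Eichler transvection
\[
T_{e,b}(x)=x-(b,x)e+(e,x)b-\tfrac12b^2(e,x)e,
\]
and similarly $T_{f,b}$. Both are additive in $b$. Taking $x=f'$ and $b=e'$ shows that $e$ and $f$ vanish in the coinvariants. Taking $x=f$ then shows that every $b$ does. Hence
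\begin{equation}\label{coinv}
M_\Gamma=0,\qquad (r_0^\perp)_{\mathrm{Stab}(r_0)}=0,
\end{equation}
where the second equality uses only vectors $b\perp r_0$.

The next lemma is in the spirit of Ebeling's work on vanishing lattices \cite{Eb}. We write $s_r(x)=x+(x,r)r$ for the reflection in a root $r$.

\begin{lemma}\label{basis}
The lattice $M$ has a basis consisting of roots conjugate to $r_0$, whose reflections generate $\Gamma$.
\end{lemma}

\begin{proof}
Take the simple roots of $E_8(-1)$, the roots $r_0+e'$ and $r_0+f'$, and the roots $y+e'-(1+y^2/2)f'$ for $y$ in a basis of $M_0$. They form a basis of $U^\perp$. Join two of them when their product is $\pm1$. The resulting graph is connected, so they are all conjugate under the group generated by their reflections. This group fixes $e$ and $f$.

Now add $r_0+e$ and $r_0+f$, which are joined to a neighbor of $r_0$. We have $s_{r_0}s_{r_0+e}=T_{e,-r_0}$, and likewise for $f$. By conjugation and additivity, our reflections generate all $T_{e,b}$ and $T_{f,b}$. These generate $\Gamma\cap\mathrm{SO}(M)$ by \cite[Prop.\ 3.4]{GHS}, and the lemma follows.
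\end{proof}

\begin{proposition}\label{H1}
For every abelian group $C$ we have $\rH^1(\Gamma,\Hom(M,C))=0$. In particular, $\rH^2(\Gamma,M^\vee)$ is torsion-free and $\rH^1(\Gamma,\Lambda_\QQ)=0$.
\end{proposition}

\begin{proof}
We must split an extension $0\to C\to\widetilde M\to M\to0$ of $\Gamma$-modules, where $\Gamma$ acts trivially on $C$. Let $r$ be conjugate to $r_0$. The endomorphism $s_r-1$ of $\widetilde M$ induces a map $M\to\widetilde M$. Its restriction to $r^\perp$ has values in $C$ and is invariant under the stabilizer of $r$, so it vanishes by \eqref{coinv}. Since $(M,r)=\ZZ$, there is a unique lift $\tilde r$ of $r$ such that $s_r\tilde x=\tilde x+(x,r)\tilde r$ for all $\tilde x\in\widetilde M$.

Define a linear section by $r\mapsto\tilde r$ on the basis of Lemma \ref{basis}. It commutes with the reflections in this basis, hence with $\Gamma$.

For the last assertions, take $C=\ZZ/\ell$ and $C=\QQ$. Note also that $\rH^1(\Gamma,\QQ)=0$, since $\Gamma$ is generated by involutions.
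\end{proof}

\section{Restriction to products of modular curves}\label{Sec4}

In this section we test a divisible special cycle on surfaces $Y(N)\times Y(N)$. We keep the notation of \S\ref{modl}.

\subsection{Hecke operators of weight three}
Let $W$ be the lattice of integral $2\times2$ matrices, with the action $w\mapsto\gamma'w\gamma^{-1}$ of $\Gamma(N)^2$. For $\det w>0$ put
\[
\HH_w=\{(w\tau,\tau)\}\subset\HH^2,\qquad G|w=(\det w)^2\,(w_{21}\tau+w_{22})^{-3}\,G(w\tau).
\]
The following lemma compares two integral structures. Comparisons of this kind, for weights small with respect to $\ell$, appear in \cite{Ed}. We use \cite{BMS} in order to include $\ell=2$ and $\ell=3$.

\begin{lemma}\label{hecke}
Let $\chi:W\to\ZZ$ be an odd function, supported on finitely many positive determinants, such that $\chi(w)$ depends only on $\det w$ and on $w\bmod N$. Assume that
\begin{equation}\label{heckeclass}
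\sum_{w\in W/\pm1}\chi(w)[\HH_w]\otimes w\ \in\ \ell\,\rH^2(\Gamma(N)^2,W).
\end{equation}
Then the operator $TG=\sum_{w\in\pm\Gamma(N)\backslash W}\chi(w)\,G|w$ maps the cusp forms $S_3(\Gamma(N),R')$ into $\ell\,S_3(\Gamma(N),R')$.
\end{lemma}

\begin{proof}
Let $p:\cE\to X(N)$ be the elliptic modular surface. It is smooth and projective over $R'$, its singular fibers are $N$-gons, and $\rH^0(\cE,\Omega^2)=S_3(\Gamma(N),R')$ \cite{DR}.

The function $\chi$ vanishes when $w\equiv-w\bmod N$. Choose one member of each remaining pair of opposite residue classes. The graphs of the isogenies $E_\tau\to E_{w\tau}$, with $w$ in the chosen classes and with multiplicities $\chi(w)$, define a correspondence on $\cE$ over $\QQ(\zeta_N)$. It induces $T$ on $2$-forms, and we denote it by $T$ as well. Let $\mathbb V=R^1p_*\ZZ_\ell$ on $Y(N)$. The K\"unneth component of the class of $T$ in $\rH^2(Y(N)^2,\mathbb V\boxtimes\mathbb V)$ is \eqref{heckeclass}, up to sign.

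\emph{Step 1: Betti cohomology.} The group $H=\rH^2(\cE(\CC),\ZZ_\ell)$ is torsion-free, since $\pi_1(\cE)=\pi_1(X(N))$. The zero section and the components of the fibers span a unimodular $\ZZ_\ell$-lattice, because $\ell\nmid N$. Let $\epsilon$ be the projector onto its orthogonal complement.

A class in $\epsilon H$ vanishes on the union of the zero section and the singular fibers. It therefore comes from $\rH^2_c$ of the complement, which is $\rH^1_c(Y(N),\mathbb V)$. For $y,y'\in\epsilon H$, the number $(Ty,y')$ is then, up to sign, the pairing of \eqref{heckeclass} with a class in $\rH^2_c(Y(N)^2,\mathbb V\boxtimes\mathbb V)$. So it is divisible by $\ell$. As $\epsilon H$ is unimodular, $T'=\ell^{-1}\epsilon T\epsilon$ is a Galois-equivariant endomorphism of $H$.

\emph{Step 2: crystalline cohomology.} Let $g_0$ be the genus of $X(N)$. Since $R^1p_*\cO=\omega^{-1}$, we have $h^{0,1}(\cE_k)=g_0$. The Kodaira--Spencer map is an isomorphism on $Y(N)_k$, so every $1$-form on $\cE_k$ comes from the base, and $h^{1,0}(\cE_k)=g_0$.

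As $b_1=2g_0$, it follows that $\rH^1_{\rm dR}(\cE_k)$ has dimension $b_1$. By duality, so does $\rH^3_{\rm dR}(\cE_k)$. Hence $\rH^2_{\rm crys}$ and $\rH^3_{\rm crys}$ are torsion-free. Moreover, the differentials of the Hodge spectral sequence leaving total degree one vanish. Thus $\rH^0(\cE_k,\Omega^2)$ injects into $\rH^2_{\rm dR}(\cE_k)$. Over the completion of $R'$, the module $\rH^0(\cE,\Omega^2)$ is therefore saturated in $\rH^2_{\rm dR}(\cE)=\rH^2_{\rm crys}$.

\emph{Step 3: comparison.} When $\rH^2_{\rm crys}$ and $\rH^3_{\rm crys}$ are torsion-free, the lattice $\rH^2_{\rm crys}\subset D_{\rm crys}(H[1/\ell])$ is the specialization of the Breuil--Kisin module of $H$ \cite[Thms.\ 1.1(iii), 14.6(iii)]{BMS}. This module is functorial in the Galois lattice $H$, so $T'$ preserves $\rH^2_{\rm crys}$. The comparison isomorphism is compatible with correspondences, and $\epsilon$ is the identity on $2$-forms. So $T'$ acts on $2$-forms as $T/\ell$, and it preserves $\rH^0(\cE,\Omega^2)$ by Step 2.
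\end{proof}

\subsection{The testing surfaces}
Let $K=E_8^{\oplus2}\oplus\langle2d\rangle$. Identify $M^\vee$ with $W\oplus K^\vee$, in such a way that $\nu(w,\xi)=\det w+Q(\xi)$ and that $\HH^2$ is the subdomain of $\rD$ orthogonal to $K$. If $\det w>0$, then $\rD_{(w,\xi)}$ meets $\HH^2$ transversally in $\HH_w$. If $w\neq0$ and $\det w\leq0$, it does not meet $\HH^2$.

Let $\Theta$ be the Jacobi theta function of $E_8^{\oplus2}$. For a polar datum $a$, consider the series of index $K$
\[
\Psi=\Theta\cdot\Phi_a=\sum_{c\in\ZZ,\ \xi\in K^\vee}a(c+Q(\xi),\xi)\,q^{-c}\,\ee((\xi,z)).
\]

\begin{proposition}\label{weightone}
Let $a$ be a polar datum over $\ZZ$ with $Z(a)\in\ell\,\rH^2(\Gamma,M^\vee)$. Then, for every $x\in\sX(K)$, the reduction of the family $(\Psi_{x\gamma})_\gamma$ is realized by an element of $\sM_{-1}$.
\end{proposition}

\begin{proof}
Choose $t\geq2$ prime to $\ell$ with $x\in(\frac2tK)^2$, and put $N=t^4$. Write matrices by their columns, so that $\det(p,p')=p\wedge p'$. Regard $x$ as a linear map $\QQ^2\to K_\QQ$, and define
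\[
u_x(p,p',\xi)=(p,p'',\xi+xp),\qquad y\wedge p''=y\wedge p'-(\xi+\tfrac12xp,\,xy)\quad\text{for all }y\in\QQ^2 .
\]
This is a unipotent isometry of $M_\QQ$. For $\gamma\in\SL_2(\ZZ)$ acting on $W$ on the left, we have $u_x\gamma=\gamma u_{x\gamma}$.

The formula shows that $u_x^{-1}(t^2W)\subset M$, and that $w_x(v):=t^2\,\mathrm{pr}_W(u_xv)$ lies in $W$ for all $v\in M^\vee$. Hence $\gamma\mapsto u_x^{-1}\gamma u_x$ maps $\Gamma(N)^2$ into $\Gamma$. The maps $w_x:M^\vee\to W$ and $u_x^{-1}:\HH^2\to\rD$ are equivariant.

Apply $w_x$ to the coefficients of $Z(a)$. The divisors containing $u_x^{-1}\HH^2$ are those with $w_x(v)=0$, so they disappear. Pulling back to $\HH^2$, we obtain \eqref{heckeclass} for the function
\[
\chi(w)=\sum_{w_x(v)=w}a(v)\qquad(\det w>0).
\]
This function is odd and is supported on bounded determinants. Translating $v$ by $u_x^{-1}(t^2W)$ shows that it depends only on $\det w$ and on $w\bmod N$. So Lemma \ref{hecke} applies.

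Let $G\in S_3(\Gamma(N),R')$. We compute the coefficient of $q^1$ in
\[
TG=\sum_v a(v)\,G|w_x(v).
\]
Here $v=(p,p',\xi)$ runs over the vectors with $\det w_x(v)>0$, modulo $\pm1$ and the first factor $\Gamma(N)$. Write $p=m\gamma\binom10$, with $m\geq1$ and with $\gamma$ in a set of representatives for the cusps of $X(N)$. Since $u_x\gamma=\gamma u_{x\gamma}$, the contribution of $\gamma$ is that of the identity matrix with $(G,x)$ replaced by $(G|\gamma,x\gamma)$.

For $p=\binom m0$ and $p'=\binom bc$ we have
\[
w_x(v)=t^2\begin{pmatrix}m&b'\\0&c'\end{pmatrix},\qquad
b'=b+(\xi+\tfrac m2x_1,x_2),\qquad c'=c-(\xi+\tfrac m2x_1,x_1)>0 .
\]
The stabilizer of $p$ translates $b$ by the multiples of the integer $Nc'$. The coefficient $a(v)=a(mc+Q(\xi),\xi)$ does not depend on $b$. If $G=\sum G_nq^n$, then
\[
\sum_{b\bmod Nc'}G|w_x(v)=t^2Nm^2\sum_{j\geq1}G_{jc'}\,\ee\big(j(\xi+\tfrac m2x_1,x_2)\big)\,q^{mj}.
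\]
Only $m=j=1$ contributes to $q^1$. Comparing with \eqref{eval}, we find that the coefficient of $q^1$ in $TG$ is
\begin{equation}\label{residue}
t^2N\sum_{\text{cusps }\gamma}\big(\text{constant term of }\Psi_{x\gamma}\cdot G|\gamma\big).
\end{equation}
By Lemma \ref{hecke}, this is divisible by $\ell$.

By \eqref{eval}, the series $\Psi_{x\gamma}$ depends only on $\Gamma(N)\gamma$. It also satisfies $\Psi_{-x}=-\Psi_x$ and $\Psi_{(x_1,x_1+x_2)}(\tau)=\Psi_x(\tau+1)$. The family thus defines principal parts of $\omega^{-1}$ at the cusps of $X(N)_k$. Every section of $\Omega^1\otimes\omega=\omega^3(-\text{cusps})$ over $k$ lifts to $R'$, since this bundle has no $\rH^1$. By \eqref{residue}, our principal parts pair to zero with all these sections. The proposition follows from Serre duality, used as in \cite{Bor}.
\end{proof}

\section{Integral generation by special cycles}\label{Sec5}

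Throughout this section, $a$ is a polar datum over $\ZZ$ with $Z(a)\in\ell\,\rH^2(\Gamma,M^\vee)$, and $\Phi$ is the reduction of $\Phi_a$ modulo $\ell$. We show that $\Phi$ is the polar part of a Jacobi form which lifts to characteristic zero.

\subsection{Division by theta series}
Put $K_0=A_2$ if $\ell\neq3$, and $K_0=A_1^{\oplus2}$ if $\ell=3$. Then $E_8$ contains $K_0^{\oplus4}$ with index prime to $\ell$. Let $\cW\subset\sM_1$ be spanned by the reductions of the series
\[
\sum_{\xi\in y+tK_0}q^{Q(\xi)},\qquad y\in K_0\otimes R,\quad\ell\nmid t .
\]
These forms are holomorphic at the cusps. The space $\cW$ has the following properties.
\begin{itemize}
\item[(i)] It is infinite-dimensional: for small $y$, the leading term is $q^{Q(y)}$.
\item[(ii)] For every $\gamma$, there is $\theta\in\cW$ such that $\theta|\gamma$ has constant term $1$. Indeed, $\cW$ is stable under $\SL_2(\ZZ)$ by the theta transformation formula, whose coefficients lie in $R'$.
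\item[(iii)] It contains a form with inverse in $\sM_{-1}$, namely $3\eta(3\tau)^3/\eta(\tau)$ if $\ell\neq3$, and $4\eta(4\tau)^4/\eta(2\tau)^2$ if $\ell=3$.
\end{itemize}
The next lemma is a form of the base-point-free pencil trick.

\begin{lemma}\label{pencil}
Let $j\leq-1$, and let $(P_\gamma)$ be a family of series. Suppose that for every $\theta\in\cW$ the family $((\theta|\gamma)P_\gamma)$ is realized by some $f_\theta\in\sM_j$. Then $(P_\gamma)$ is realized by an element of $\sM_{j-1}$.
\end{lemma}

\begin{proof}
By uniqueness, $f_\theta$ is linear in $\theta$. The form $[\theta,\theta']=\theta f_{\theta'}-\theta'f_\theta$ is holomorphic at the cusps and has weight $j+1\leq0$, so it is a constant. We have the identity
\[
\theta\,[\theta',\theta'']+\theta'\,[\theta'',\theta]+\theta''\,[\theta,\theta']=0 .
\]
Applying it to linearly independent triples, which exist by (i), we see that all these constants vanish. Hence $f=f_\theta/\theta$ does not depend on $\theta\neq0$. It lies in $\sM_{j-1}$ by (iii), and it realizes $(P_\gamma)$ by (ii).
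\end{proof}

\begin{proposition}\label{values}
For every $x\in\sX$, the family $(\Phi_{x\gamma})$ is realized by a unique $f_x\in\sM_{-9}$.
\end{proposition}

\begin{proof}
By Proposition \ref{weightone}, the family $((\Theta_{x'}|\gamma)\Phi_{x\gamma})$ is realized in weight $-1$ for all $x'\in\sX(E_8^{\oplus2})$. By finite Fourier inversion, the $R'$-span of the $\Theta_{x'}$ contains the theta series of every coset $y+tE_8^{\oplus2}$, with $y\in E_8^{\oplus2}\otimes R$ and $\ell\nmid t$. Its reduction therefore contains all products of eight elements of $\cW$. Now apply Lemma \ref{pencil} eight times.
\end{proof}

\subsection{Interpolation}
Let $\cM$ be the moduli stack of elliptic curves over $R$. We denote by $\psi_t$ the $t$-th division polynomial.

\begin{proposition}\label{glue}
There is an odd section $\rho$ of $\cO(2d\,o)\otimes\omega^{2d-9}$ on the universal curve over $\cM_k$ such that $\varphi^d\rho$ has polar part $\Phi$.
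\end{proposition}

\begin{proof}
\emph{Step 1: the prescribed values.} Let $x\in\sX\setminus\ZZ^2$, and let $P$ be the torsion section $x_1\tau+x_2$. The product formula shows that $\varphi_x$ and its inverse are weakly holomorphic forms over $R'$. It also gives
\[
o_P:=\ord_q\varphi_x=\{x_1\}^2-\{x_1\}\geq-\tfrac14,
\]
where $\{x_1\}$ is the fractional part.

Write $\Phi=\varphi^d\rho_0$, with $\rho_0$ a section of $\cO(2d\,o)$ on the Tate curve. Then $\Phi_x=\varphi_x^d\rho_0(P)$. By the uniqueness of $f_x$, the form $\rho_P=f_x/\varphi_x^d\in\sM_{2d-9}$ depends only on $P$. It satisfies
\begin{equation}\label{rhoP}
\rho_P|\gamma=\rho_{P\gamma},\qquad \rho_{-P}=-\rho_P,\qquad \ord_q\big(\rho_P-\rho_0(P)\big)\geq-d\,o_P .
\end{equation}

Let $t$ be prime to $2\ell$ and large enough that $m=(t^2-1)/2-d$ is positive. Let $\Sigma$ be the set of nonzero $t$-torsion sections. The divisor of $\psi_t$ is $\Sigma-(t^2-1)o$. Let $c_P\in\sM_{-t^2}$ be the residue at $P\in\Sigma$ of the invariant differential divided by $\psi_t$. The identity $\psi_t^2=\varphi(tz)/\varphi(z)^{t^2}$ gives $\ord_qc_P=t^2o_P/2$.

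By Serre duality on the generic elliptic curve, the values $(\rho_P)_{P\in\Sigma}$ come from a section of $\cO(2d\,o)$ if and only if
\begin{equation}\label{obstruction}
\sum_{P\in\Sigma}c_P\,s(P)\,\rho_P=0
\end{equation}
for all sections $s$ of $\cO(2m\,o)$.

\emph{Step 2: enough sections $s$.} Choose a primitive vector $\lambda\in E_8$ with $Q(\lambda)=m$, and let $K'=\lambda^\perp$. For $y\in2K'\otimes R$, the series
\[
\vartheta_y=\sum_{\xi\in E_8}\ee((\xi,y))\,q^{Q(\xi)}\zeta^{(\xi,\lambda)}
\]
is a holomorphic Jacobi form of weight $4$, index $m$ and level prime to $\ell$, with coefficients in $R'$. Let $s_y$ be the reduction of $\vartheta_y/\varphi^m$. Holomorphy gives $\ord_q(s_y|\gamma)(P)\geq-m\,o_P$ for all $\gamma$ and $P$.

The $s_y$ span $\rH^0(\cO(2m\,o))$ on the generic curve. It is enough to check this on the Tate curve. We have
\[
\vartheta_y=\sum_{\mu\bmod2m}h_{\mu,y}\,\theta_{m,\mu},\qquad h_{\mu,y}=\sum_{\xi\in C_\mu}\ee((\xi,y))\,q^{Q(\xi)},
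\]
where the $C_\mu$ are the $2m$ distinct cosets of $K'$ in its dual. Suppose that $\sum b_\mu(q)h_{\mu,y}=0$ over $k$ for all $y$. Each coefficient of this series is a finite combination of the characters $y\mapsto\ee((\xi,y))\in k^\times$, and these are pairwise distinct. So all $b_\mu$ vanish.

\emph{Step 3: the obstruction vanishes.} For $s=s_y$, the left side of \eqref{obstruction} lies in $\sM_{-6}$. Its expansion at the cusp $\gamma\infty$ is $\sum c_P\,(s_y|\gamma)(P)\,\rho_P$. If we replace $\rho_P$ by $\rho_0(P)$, this sum becomes zero, by the residue theorem on the Tate curve. By \eqref{rhoP}, its order is thus at least
\[
\min_P\,(t^2/2-m-d)\,o_P=\min_P\,o_P/2\geq-\tfrac18>-\tfrac6{12}.
\]
Now \eqref{valence} proves \eqref{obstruction}.

\emph{Step 4: conclusion.} We obtain a section $\rho$ on the generic curve with $\rho(P)=\rho_P$ for $P\in\Sigma$. Since $2d<t^2-1$, evaluation on $\Sigma$ is injective on every fiber. Therefore $\rho$ is unique and regular over $Y(N)_k$, and it does not depend on $t$. By \eqref{rhoP} it is odd and $\SL_2(\ZZ)$-invariant, so it descends to $\cM_k$.

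Let $\delta=\varphi^d\rho-\Phi=\sum\delta(n,r)q^n\zeta^r$. Then $\delta_x=O(1)$ for all $x\in\sX\setminus\ZZ^2$ with odd denominators. Fix $x_1$ and vary $x_2$. Independence of characters gives $\delta(n,r)=0$ whenever $n+rx_1+dx_1^2<0$. The possible values of $x_1$ are dense in $\mathbb R$, so $\delta$ has no polar part.
\end{proof}

\subsection{Lifting to characteristic zero}
We use local Weierstrass coordinates $X,Y$, with the usual coefficients $a_i$, so that $\psi_2=2Y+a_1X+a_3$. Let $\cP_m$ be the vector bundle on $\cM$ of polynomials in $X$ of degree at most $m$. We have $\cP_m/\cP_{m-1}\cong\omega^{-2m}$.

\begin{lemma}\label{psi2}
We have $\rho=\psi_2F$ for a section $F$ of $\cP_{d-2}\otimes\omega^{2d-12}$ over $\cM_k$.
\end{lemma}

\begin{proof}
For odd $\ell$, this holds because $\rho$ is odd. Let $\ell=2$. Then $\rho$ is also even, so it is a polynomial in $X$ of degree at most $d$. Write $\phi=\varphi^d\rho=\sum c(n,r)q^n\zeta^r$.

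The coefficient of $X^d$ in $\rho$ is the form $\phi(q,1)$, of weight $-9$. The terms with indices $r$ and $-r$ cancel, so this form equals $\sum c(n,0)q^n$. It is $O(1)$ because $a(\cdot,0)=0$, and hence it vanishes. Thus $\deg\rho\leq d-1$.

Next, $a_1^d\rho(a_3/a_1)$ is a modular form of level one and weight $3d-9$. Its expansion is the value of $\rho$ at the $2$-torsion point $\zeta=q^{1/2}$ of the Tate curve. In $\phi(q,q^{1/2})$, the terms with indices $r$ and $-r-2d$ cancel, leaving $\sum c(n,-d)q^{n-d/2}$. This has order at least $-d/4$, because $a(\cdot,d)=0$. Since $\varphi(q,q^{1/2})$ has order $-1/2$, our form has order at least $d/4>(3d-9)/12$. It vanishes by \eqref{valence}.

So $\psi_2=a_1X+a_3$ divides $\rho$ generically, with a quotient of degree at most $d-2$. The quotient is regular by Gauss's lemma, as $a_1$ and $a_3$ have no common zero.
\end{proof}

\begin{lemma}\label{lift}
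For all $m\geq0$ we have $\rH^1(\cM,\cP_m\otimes\omega^{2m-8})=0$.
\end{lemma}

\begin{proof}
The group $\rH^1(\cM,\omega^j)$ is a torsion $R$-module. It therefore vanishes if all weakly holomorphic forms of weight $j$ lift from $\FF_\ell$ to $R$. This is always so for $\ell\geq5$. By \cite{Del}, the rings of forms modulo $2$ and $3$ are $\FF_2[a_1,\Delta^{\pm1}]$ and $\FF_3[b_2,\Delta^{\pm1}]$. In them $(c_4,c_6)$ reduces to $(a_1^4,a_1^6)$ and to $(b_2^2,-b_2^3)$. Hence all forms of weight $-8$, $-6$ or $-4$ lift. The filtration by degree now gives the lemma for $m\leq2$.

For $m\geq3$ we split off a bundle coming from a level structure, a device familiar from computations with topological modular forms. Put $(\psi,b)=(\psi_3,4)$ if $\ell=2$, and $(\psi,b)=(\psi_2^2,3)$ otherwise. Then $\psi$ is a section of $\cP_b\otimes\omega^{2b}$ with invertible leading coefficient. Division with remainder gives
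\[
\cP_m\otimes\omega^{2m-8}\cong\big(\cP_{b-1}\otimes\omega^{2m-8}\big)\oplus\big(\cP_{m-b}\otimes\omega^{2(m-b)-8}\big),
\]
where $\cP_{-1}=0$. By induction, only the first summand needs attention.

The bundle $\cP_{b-1}\cong\cO[X]/(\psi)$ is the direct image of the structure sheaf of $\cM_1(2)$ if $\ell$ is odd, and of $\cM_0(3)$ if $\ell=2$. In the respective cases, $\cM_1(2)$ and $\cM_1(3)$ are quotients of affine schemes by $\mathbb G_m$, so they have no higher coherent cohomology. This settles odd $\ell$.

For $\ell=2$, the involution of the \'etale double cover $\cM_1(3)\to\cM_0(3)$ acts trivially on forms of even weight $j$. Hence
\[
\rH^1(\cM_0(3),\omega^j)=\Hom\big(\ZZ/2,\rH^0(\cM_1(3),\omega^j)\big)=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{generation}}
The group $H=\rH^2(\Gamma,M^\vee)$ is torsion-free by Proposition \ref{H1}. Let $H'$ be the subgroup of classes $Z(a)$ with $a$ over $\ZZ$. By Theorem \ref{known}(1), the quotient $H/H'$ is torsion. It remains to show that it has no element of prime order $\ell$.

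Suppose that $y\in H$ and $\ell y=Z(a)\in H'$. By Proposition \ref{glue} and Lemma \ref{psi2}, the reduction of $\Phi_a$ is the polar part of $\varphi^d\psi_2F$. Applying an $\FF_\ell$-linear retraction $k\to\FF_\ell$, we may assume that $F$ is defined over $\FF_\ell$. By Lemma \ref{lift} with $m=d-2$, it lifts to a section $\widetilde F$ over $R$.

Then $\varphi^d\psi_2\widetilde F$ is a weakly holomorphic Jacobi form of weight $-9$ and index $d$. Its polar datum $\tilde a$ is defined over $R$ and is congruent to $a$ modulo $\ell$. By Theorem \ref{known}(2), we have $Z(\tilde a)=0$. Therefore
\[
y=Z\big((a-\tilde a)/\ell\big)\in H'\otimes R .
\]
So the order of $y$ in $H/H'$ is prime to $\ell$, and $y\in H'$. \qed

\section{Torsion zero-cycles on the generic embedded K3 surface}\label{Sec6}

In this section $g\equiv7\bmod8$. We detect the cycle of Theorem \ref{torsion} on a twisted form of a K3 surface with a symplectic action of $(\ZZ/2)^3$.

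\subsection{A testing K3 surface}
Fix $t\in\FF_2^4$ and a linear form $\epsilon$ with $\epsilon(t)=1$. Put $A=\FF_2^4/\langle t\rangle$. The construction below uses Nikulin's description of such actions \cite{Nik}.

\begin{lemma}\label{S0}
There are a K3 surface $S_0$ with a symplectic action of $A$, and a primitive, very ample, $A$-linearized line bundle $L_0$ of degree $2g-2$, with the following properties.
\begin{enumerate}
\item $\Pic(S_0)^A=\ZZ L_0$.
\item Every $\sigma\in A\setminus\{0\}$ has a fixed point $s_\sigma$ at which it acts trivially on the fiber of $L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi\subset\Lambda$ be the Kummer lattice. It is primitive, and it is generated by orthogonal roots $E_p$, for $p\in\FF_2^4$, together with their half-sums over affine hyperplanes. Its only roots are the $\pm E_p$, and $\Pi^\perp\cong U(2)^{\oplus3}$.

Write $g=16n-1-8\delta$ with $\delta\in\{0,1\}$, and choose $y\in\Pi^\perp$ with $y^2=4n$. Put $I=\FF_2^4\setminus\{0,t\}$ and
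\[
x=y+\delta E_0+\tfrac12\sum_{\epsilon(p)=1}E_p,\qquad \bar x=y+\delta E_0+\tfrac12E_t .
\]
Then $\bar x$ is the projection of $x$ orthogonally to the $E_p$ with $p\in I$, and $8\bar x^2=2g-2$.

Take a K3 surface whose Picard lattice is the saturation of the span of $x$ and these fourteen roots. After changing the marking, we may assume that $\bar x$ is nef and that the $E_p$, for $p\in I$, are the irreducible curves orthogonal to it. Contracting them gives a surface $\overline Y$ of Picard number one with fourteen nodes.

The nontrivial characters of $A$ correspond to the seven affine hyperplanes contained in $I$. These even sets define an $A$-cover $S_0\to\overline Y$, branched only at the nodes. The stabilizer of a point over the node $p$ is generated by the image of $p$ in $A$. The surface $S_0$ is smooth, with an invariant nowhere vanishing $2$-form and Euler number $8(24-28)+14\cdot4=24$. So it is a K3 surface.

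Let $L_0$ be the pullback of the Weil divisor class $x$. It is ample and linearized, and $L_0^2=8\bar x^2$. Over the node $p$, the stabilizer acts on its fiber by $(-1)^{x\cdot E_p}=(-1)^{\epsilon(p)}$. Each $\sigma\neq0$ has a lift $p\in I$ with $\epsilon(p)=0$, which proves (2).

Suppose that $L_0$ is divisible by $j$. Pushing forward to $\overline Y$ and pairing with $E_t$ in $\Lambda_\QQ$ shows that $j$ divides $8$. On the other hand $j$ is odd, since $L_0^2\equiv4\bmod8$. So $L_0$ is primitive, and (1) follows.

If $L_0$ were not very ample, there would be an elliptic curve $E$ with $E\cdot L_0\leq2$ \cite{SD}. Since $L_0^2\geq12$, the Hodge index theorem shows that its class would be unique. It would then be $A$-invariant, contrary to (1).
\end{proof}

\subsection{An invariant modulo two}
Let $\Omega$ be an invariant open subset of a representation of $A$, on which $A$ acts freely, and whose complement has codimension at least $4$. Consider the family
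\[
\scS_0=(S_0\times\Omega)/A\longrightarrow\Omega/A,
\]
and let $S_1$ be its generic fiber. For every subgroup $A'\subseteq A$, the group $\Pic(\Omega/A')$ is the character group of $A'$, and $\CH^2(\Omega/A')$ is generated by products of characters \cite{Tot}.

Restriction to $s_\sigma$ maps $\rH^4(\scS_0,\ZZ)=\rH^4_A(S_0,\ZZ)$ to $\rH^4(\langle\sigma\rangle,\ZZ)=\ZZ/2$. Let $\beta$ be the sum of these seven maps. For characters $\chi,\chi'$ of $A$ we have
\begin{equation}\label{beta}
\beta(c_2(T_{S_0}))=1,\qquad\beta(\chi\cdot L_0)=0,\qquad\beta(\chi\cdot\chi')=0 .
\end{equation}
The first equality holds because $\sigma$ acts by $-1$ on the tangent plane at $s_\sigma$. The second follows from Lemma \ref{S0}(2). The third holds because the number of $\sigma$ with $\chi(\sigma)=\chi'(\sigma)=-1$ is even.

\begin{lemma}\label{descend}
The map $\beta\circ\cl:\CH^2(\scS_0)\to\ZZ/2$ factors through $\CH_0(S_1)$.
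\end{lemma}

\begin{proof}
By \eqref{beta}, it kills the pullback of $\CH^2(\Omega/A)$. It remains to treat a subvariety of codimension two whose image in $\Omega/A$ is a divisor. Let $D\subset\Omega$ be a component of the preimage of that divisor, and let $A'$ be its stabilizer. Our subvariety is the pushforward of a cycle $Z$ on $(S_0\times\Omega)/A'$ lying over $D/A'$. Let $\chi$ be the class of $D/A'$, and let $\xi\in\Pic(S_0)^{A'}$ be the class of a general fiber of $Z\to D/A'$.

Suppose first that $\xi$ can be $A'$-linearized. Then $Z$ and $\xi$ define the same divisor class over the generic point of $D/A'$. Hence $Z-\chi\cdot\xi$ is a pullback from $\CH^2(\Omega/A')$. The character $\chi$ extends to $A$. By the projection formula, the pushforward of $\chi\cdot\xi$ is the product of this extension with an $A$-linearized line bundle. It is killed by $\beta$, by \eqref{beta} and Lemma \ref{S0}(1).

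Suppose now that $\xi$ cannot be linearized. Then $A'\neq A$. In the Leray spectral sequence we have $d_3\xi\neq0$ in $\rH^3(A',\ZZ)$. The component of $\cl(Z)$ in $\rH^2(A',\rH^2(S_0,\ZZ))$ is $\chi\cup\xi$, so $\chi\cup d_3\xi=0$. In positive degrees, $\rH^*(A',\ZZ)$ embeds in the polynomial ring $\rH^*(A',\FF_2)$. Hence $\chi=0$, and $\cl(Z)$ comes from $\rH^4(A',\ZZ)$. As $A'$ has rank at most two, this group is generated by products of characters. So the pushforward of $\cl(Z)$ is the class of a pullback from $\CH^2(\Omega/A)$, and it is killed by $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{torsion}}
The cycle $z=\frac{g-1}2c_2(T_S)-6L^2$ has degree zero. By \cite{BV} it vanishes over an algebraic closure of $\CC(\scH_g)$, so it has finite order.

Suppose that this order is odd. The bundle $L_0$ embeds $S_1$ in $\PP^g$, and so defines a point of $\scH_g$ with values in $\CC(\Omega/A)$. Since $\scH_g$ is regular, we can specialize from the generic point to this point along a chain of discrete valuation rings. Specialization respects Chern classes \cite[\S20.3]{Ful}. So an odd multiple of the corresponding cycle vanishes in $\CH_0(S_1)$.

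But $(g-1)/2$ is odd. By \eqref{beta} and Lemma \ref{descend}, that cycle maps to $1\in\ZZ/2$. This is a contradiction. \qed

\section{Integral Deligne--Beilinson cohomology of the universal family}\label{Sec7}

We return to arbitrary $g\geq3$ and to the family $\pi:\scS\to B$ of Theorem \ref{main}. We write $\scS_V=\pi^{-1}(V)$. For a smooth variety $X$ there is an exact sequence
\begin{equation}\label{les}
\cdots\to\rH^{i-1}(X,\CC)/F^2\to\rH^i_\DB(X,\ZZ(2))\to\rH^i(X,\ZZ(2))\to\rH^i(X,\CC)/F^2\to\cdots .
\end{equation}
The cycle class is compatible with products and proper pushforward, and the projection formula holds \cite{EV,Jan}.

\subsection{Torsion classes on the base}
The Betti case of the next lemma is an argument of Bloch and Srinivas \cite{BS}; see \cite{CV}.

\begin{lemma}\label{BK}
Let $V$ be a smooth complex variety. Every torsion class in $\rH^i(V,\ZZ)$ or in $\rH^4_\DB(V,\ZZ(2))$ vanishes on a dense Zariski open subset.
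\end{lemma}

\begin{proof}
A class killed by $n$ is the Bockstein of a class in $\rH^{i-1}(V,\ZZ/n)$, where $i=4$ in the DB case. By the norm residue theorem \cite{Voe}, after shrinking $V$ this class is a sum of cup products of classes of units. It is thus the reduction of an integral class lying in $F^{i-1}$. For $i=4$, this integral class lifts to $\rH^3_\DB(V,\ZZ(2))$ by \eqref{les}. In both cases the Bockstein vanishes.
\end{proof}

\subsection{Extension across the nodal locus}
Let $\scA$ be the moduli stack of primitively polarized K3 surfaces of genus $g$ which are smooth or have a single node. Let $\rD^1\subset\rD$ be the set of periods orthogonal to at most one pair of roots $\pm r$ of $M$.

We recall the following from \cite{BW,Mor}. There is a morphism of analytic stacks $[\rD^1/\Gamma]\to\scA$, which is an isomorphism over the locus of smooth surfaces. The deformation space of a nodal polarized surface is the quotient by $s_r$ of a neighborhood of its period. Near the node, the family is given by $xy=z^2+u$, where $u$ is a coordinate on this quotient. In particular, $\scA$ and the total space of its universal family are smooth.

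Put $\scB=\scA$ if $B=\scF_g^\circ$. If $B=\scH_g$, let $\scB\to\scA$ be the $\PGL_{g+1}$-torsor of projective frames of the space of sections of the polarization. In both cases $B$ is dense and open in $\scB$, and also in
\[
\scT=[\rD^1/\Gamma]\times_\scA\scB .
\]
Every $\Gamma$-module defines a local system on $\scT$, and $\Lambda$ restricts to $R^2\pi_*\ZZ$ on $B$.

The complement of $\rD^1$ has complex codimension two. The group $\PGL_{g+1}$ has integral cohomology $\rH^1=0$ and $\rH^2=\ZZ/(g+1)$, and $M^\vee/(g+1)$ has no $\Gamma$-invariants by \eqref{coinv}. Therefore
\begin{equation}\label{T}
\rH^2(\scT,M^\vee)=\rH^2(\Gamma,M^\vee),\qquad\rH^2(\scT,\QQ)=\rH^2(\Gamma,\QQ),\qquad\rH^1(\scT,\Lambda_\QQ)=0,
\end{equation}
where the last equality uses Proposition \ref{H1}.

\begin{proposition}\label{leray}
Let $\alpha\in\CH^2(\scS)$ have degree zero on the fibers. Then there is a dense Zariski open subset $V\subseteq B$ such that $\cl(\alpha)|_{\scS_V}$ lies in $\pi^*\rH^4(V,\ZZ)$.
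\end{proposition}

\begin{proof}
Extend $\alpha$, by taking closures, to the smooth total space over $\scB$. Pull its cohomology class back to the family $\bar\pi$ over $\scT$. The fibers of $\bar\pi$ have no odd integral cohomology, and the class vanishes on each of them. The Leray spectral sequence therefore gives a class in $\rH^2(\scT,R^2\bar\pi_*\ZZ)$. Let $\kappa\in\rH^2(\scT,\Lambda)$ be its image under the inclusion $R^2\bar\pi_*\ZZ\subset\Lambda$. Since $R^1\pi_*\ZZ=0$, it suffices to find $V$ with $\kappa|_V=0$.

By \eqref{T} and Theorem \ref{generation}, the image of $\kappa$ in $\rH^2(\scT,M^\vee)$ is $Z(a)$ for a polar datum $a$ over $\ZZ$. For $0<\mu<d$, choose $c_\mu\in\QQ$ such that $v+c_\mu h\in\Lambda$ for all $v$ in the coset $\mu$. Then
\[
\widetilde Z=\sum_{0<\mu<d}\ \sum_{v\in\mu}a(v)\,[\rD_v]\otimes(v+c_\mu h)
\]
lifts $Z(a)$ to $\rH^2(\scT,\Lambda)$. Hence $\kappa=\widetilde Z+\delta\otimes h$ for some $\delta\in\rH^2(\scT,\ZZ)$.

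The class $\widetilde Z$ vanishes outside finitely many Noether--Lefschetz divisors. By \eqref{T} and Theorem \ref{known}(1), the class $\delta$ is torsion on a dense open subset of $B$. It vanishes on a smaller one by Lemma \ref{BK}.
\end{proof}

\begin{lemma}\label{H3}
For every dense Zariski open subset $V\subseteq B$, we have
\[
\rH^3(\scS_V,\CC)=\pi^*\rH^3(V,\CC)+F^2\rH^3(\scS_V,\CC).
\]
\end{lemma}

\begin{proof}
The quotient of $\rH^3(\scS_V,\QQ)$ by $\pi^*\rH^3(V,\QQ)$ is the mixed Hodge structure $\rH^1(V,\Lambda_\QQ)$. We show that it is of type $(2,2)$. The maps used here are morphisms of mixed Hodge structures by \cite{Sai}.

Since $\rH^1(\scT,\Lambda_\QQ)=0$, a class in $\rH^1(V,\Lambda_\QQ)$ is determined by its residues along the divisors of $\scT\setminus V$. Pass to a neat level cover of $\scT$, which is a smooth variety. The residues then embed $\rH^1(V,\Lambda_\QQ)$ in a finite sum of groups $\rH^0(E,\Lambda_\QQ)(-1)$, where each $E$ is a smooth open part of a prime divisor.

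By the theorem of the fixed part, $\rH^0(E,\Lambda_\QQ)$ is a constant Hodge substructure of the fibers along $E$. The period map is not constant on $E$, so this substructure does not contain $\rH^{2,0}$. It is therefore of type $(1,1)$.
\end{proof}

\subsection{Proof of the main theorem}
Let $\alpha\in\CH^2(\scS)$ have degree zero on the fibers, and put $c=c_2(\cT_\pi)$, so that $\pi_*c=24$. Choose $V$ as in Proposition \ref{leray}. After shrinking it, we may assume that
\begin{equation}\label{push}
\pi_*(c\cdot\alpha)=0\quad\text{in }\CH^2(V).
\end{equation}

On $\scS_V$ we have $\cl(\alpha)=\pi^*b$ for some $b\in\rH^4(V,\ZZ)$. The projection formula and \eqref{push} give $24b=0$. By Lemma \ref{BK}, we may shrink $V$ so that $b=0$. The integral Betti class of $\alpha$ then vanishes on $\scS_V$.

By \eqref{les}, the class $\cl_\DB(\alpha)|_{\scS_V}$ now comes from $\rH^3(\scS_V,\CC)/F^2$. By Lemma \ref{H3}, it equals $\pi^*b'$ for some $b'\in\rH^4_\DB(V,\ZZ(2))$. The projection formula and \eqref{push} again give $24b'=0$. A second application of Lemma \ref{BK} gives a dense open subset of $V$ on which $b'=0$. Over this subset, $\cl_\DB(\alpha)$ vanishes in $\rH^4_\DB(-,\ZZ(2))$, which proves Theorem \ref{main}. \qed

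\begin{thebibliography}{BLMM}

\bibitem[Bea]{Bea} A.~Beauville, \emph{A remark on the generalized Franchetta conjecture for K3 surfaces}, Math. Z. 300 (2022); arXiv:2012.03332.

\bibitem[BV]{BV} A.~Beauville and C.~Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

\bibitem[BL]{BL} N.~Bergeron and Z.~Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. 168 (2019).

\bibitem[BLMM]{BLMM} N.~Bergeron, Z.~Li, J.~Millson and C.~Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. 208 (2017).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BS]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[Bor]{Bor} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).

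\bibitem[Bru]{Bru} J.~H.~Bruinier, \emph{Borcherds products on $\mathrm O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, 2002.

\bibitem[BW]{BW} D.~Burns and J.~Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974).

\bibitem[CV]{CV} J.-L.~Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[Del]{Del} P.~Deligne, \emph{Courbes elliptiques: formulaire}, in Lecture Notes in Math. 476, 1975.

\bibitem[DR]{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Lecture Notes in Math. 349, 1973.

\bibitem[Eb]{Eb} W.~Ebeling, \emph{An arithmetic characterisation of the symmetric monodromy groups of singularities}, Invent. Math. 77 (1984).

\bibitem[Ed]{Ed} B.~Edixhoven, \emph{Comparison of integral structures on spaces of modular forms of weight two, and computation of spaces of forms mod 2 of weight one}, J. Inst. Math. Jussieu 5 (2006).

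\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, 1985.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Deligne--Beilinson cohomology}, in Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988.

\bibitem[FL]{FL} L.~Fu and R.~Laterveer, \emph{Special cubic four-folds, K3 surfaces, and the Franchetta property}, Int. Math. Res. Not. 2023, no.~10.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FM]{FM} J.~Funke and J.~Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. 128 (2006).

\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[Jan]{Jan} U.~Jannsen, \emph{Deligne homology, Hodge-$\mathcal D$-conjecture, and motives}, in Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988.

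\bibitem[LZ]{LZ} Z.~Li and X.~Zhang, \emph{Deligne--Beilinson cohomology of the universal K3 surface}, arXiv preprint, January 2022.

\bibitem[Lu1]{Lu1} Y.~Lu, \emph{On O'Grady's generalized Franchetta conjecture for genus 11 K3 surfaces}, arXiv:2511.16875.

\bibitem[Lu2]{Lu2} Y.~Lu, \emph{Rationally connectedness and O'Grady's generalized Franchetta conjecture for K3 surfaces}, arXiv:2609.36909.

\bibitem[Ma]{Ma} Q.~Ma, \emph{Period and index of the generic polarized K3 surfaces}, arXiv:2612.10570.

\bibitem[Men]{Men} J.~Meng, \emph{Projective models of genus 21 K3 surfaces}, arXiv:2611.20018.

\bibitem[Mor]{Mor} D.~Morrison, \emph{Some remarks on the moduli of K3 surfaces}, in Progr. Math. 39, 1983.

\bibitem[Nik]{Nik} V.~Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).

\bibitem[OG]{OG} K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).

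\bibitem[PSY]{PSY} N.~Pavic, J.~Shen and Q.~Yin, \emph{On O'Grady's generalized Franchetta conjecture}, Int. Math. Res. Not. 2017, no.~16.

\bibitem[Qui]{Qui} \emph{Quiver representations on K3 surfaces}, arXiv:2612.20680.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Tot]{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, in Proc. Sympos. Pure Math. 67, 1999.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{On motivic cohomology with $\ZZ/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}

\end{document}
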